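\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crit}[thm]{Criterion}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\thesection}{\Roman{section}}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Tr}{Tr}

\title{Motivic equivalence of semisimple groups at every height}
\author{Claude}
\date{Autonomous unpublished manuscript}

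\begin{document}

\begin{abstract}
De Clercq characterized the motivic equivalence modulo $p$ of
$p$-inner semisimple groups by their higher Tits $p$-indexes. We show
that this criterion is the stable case of one that holds for every
Morava $K$-theory $K(n)$ and every semisimple group in characteristic
zero. To each group we attach a decreasing sequence of Tits indexes,
one for each height $n$, which stabilizes at the Tits $p$-index. The
flag varieties of two groups of the same type have isomorphic
$K(n)$-motives if and only if the indexes of height $n$ agree over all
field extensions. In particular, this happens as soon as the ordinary
Tits $p$-indexes agree over the extensions of cohomological
$p$-dimension at most $n+1$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Tits \cite{Ti}, the isotropy of a semisimple group
has been recorded by a set of distinguished vertices in its Dynkin
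diagram. Vishik discovered that this datum, read over all extensions of
the base field, also controls motives: the Witt indexes of a quadratic
form of given dimension over these extensions determine the Chow motive
of its quadric \cite{Vi1}. De Clercq \cite{DC} extended the principle to
the semisimple groups which become inner over an extension of $p$-power
degree. The flag varieties of two such groups have the same Chow motives
modulo $p$ exactly when the groups have the same higher Tits
$p$-indexes. Later work treats direct summands of these motives
\cite{DQ} and further outer groups \cite{DKQ}, still for Chow groups.

Chow theory modulo $p$ is the limit of a sequence of oriented theories,
the algebraic Morava $K$-theories $K(n)$, whose first term is $K$-theory
modulo $p$. Their motives are less well understood. Sechin and Semenov
\cite{SS} related the splitting of the $K(n)$-motives of flag varieties
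to the vanishing of cohomological invariants. The work closest to ours
is that of Lavrenov and Sechin \cite{LS}, who reduce the study of the
$K(n)$-motives of quadrics to that of the Chow motives of quadrics of
dimension less than $2^{n+1}-1$. As they point out, this comparison is
specific to quadrics.

The aim of this article is to prove the classification theorem of
\cite{DC} at every height and for all semisimple groups. We fix a prime
$p$ and a field $F$ of characteristic zero. A set $\Theta$ of vertices
of the Dynkin diagram of $G$ has a field of definition $F_\Theta$, over
which there is a flag variety $X_{\Theta,G}$ of type $\Theta$.

\begin{defi}\label{def:mot}
Two semisimple $F$-groups $G$ and $G'$ of the same type are
\emph{motivically equivalent at height $n$} if, for every $\Theta$, the
$F_\Theta$-varieties $X_{\Theta,G}$ and $X_{\Theta,G'}$ have isomorphic
$K(n)$-motives.
\end{defi}

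In \cite{DC} these motives are first corestricted to $F$. This makes no
difference for inner groups. In general we keep the finer datum, since
corestriction identifies a variety with its Galois conjugates.

We construct a \emph{Tits index of height $n$}, written
$\delta_{(n)}(G)$. An orbit of vertices belongs to it when passing to
the function field of the corresponding flag variety creates no new
isomorphisms between $K(n)$-motives of flag varieties. This can be tested
by one explicit relation among the powers of that variety. Our main
result, Theorem \ref{thm:tits}, is that \emph{$G$ and $G'$ are
motivically equivalent at height $n$ if and only if
$\delta_{(n)}(G_E)=\delta_{(n)}(G'_E)$ for all extensions $E/F$}. The
new indexes form a chain
\[
\delta_{(1)}(G)\supset\delta_{(2)}(G)\supset\cdots\supset\delta_0^p(G),
\]
and each of them occurs in Tits' tables. For inner groups the first one
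is given by the Tits algebras. For $n$ large the index is the Tits
$p$-index $\delta_0^p(G)$, and the theorem becomes De Clercq's criterion,
with no assumption on the $*$-action. A consequence which involves only
the classical indexes is Criterion \ref{crit:cd}: \emph{groups with the
same Tits $p$-indexes over all extensions of cohomological $p$-dimension
at most $n+1$ are motivically equivalent at height $n$}.

The proof in \cite{DC} has two parts. We keep the first, an induction on
Levi subgroups. The second removes upper motives in the order of their
Tate twists, and has no counterpart at finite height: twists are
periodic, and anisotropic varieties may have Tate summands. We replace
it by Theorem \ref{thm:idem}, which says that the kernel of restriction
to the function field of a flag variety is generated, in the
Grothendieck ring of motives, by an explicit idempotent. This is proved
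in Section \ref{sec:idem}, after two sections of preliminaries. The
classification follows in Sections \ref{sec:neutral} to \ref{sec:tits}.

Section \ref{sec:iso} places $\delta_{(n)}$ between the indexes defined
by $K(n+1)$-isotropy and by $K(n)$-isotropy. The examples of Section
\ref{sec:classical} show that both inclusions can be strict, and that
Criterion \ref{crit:cd} has no converse. We do not give a description of
$\delta_{(n)}$ by classical invariants at the intermediate heights.

\section{Flag varieties, Levi subgroups}

We refer to \cite{BT,Ti} for this section. The \emph{type} of a
semisimple group $G$ is its Dynkin diagram $\Delta$ together with the
$*$-action of the absolute Galois group. For two groups of the same type,
an equivariant identification of the diagrams is fixed once and for all.

For $\Theta\subset\Delta$, let $F_\Theta$ be the fixed field of the
stabilizer of $\Theta$, and let $X_{\Theta,G}$ be the $F_\Theta$-variety
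of parabolic subgroups of type $\Theta$. Our convention is that
$X_{\emptyset,G}$ is a point and $X_{\Delta,G}$ is the variety of Borel
subgroups. A \emph{flag variety} over $F$ is a variety $X_{\Theta,G}$
with $\Theta$ invariant. It is geometrically connected. It has a
rational point if and only if $\Theta$ is contained in the set
$\delta_0(G)$ of distinguished vertices. The \emph{Tits $p$-index}
$\delta_0^p(G)$ is the union of the orbits whose flag variety has a
zero-cycle of degree prime to $p$.

If $\Theta\subset\delta_0(G)$ is invariant, we write $G_\Theta$ for the
derived group of a Levi subgroup of a parabolic subgroup of type
$\Theta$. Its type is $\Delta\setminus\Theta$ with the induced action,
and for every extension $E/F$
\begin{equation}\label{eq:leviindex}
\delta_0((G_\Theta)_E)=\delta_0(G_E)\setminus\Theta .
\end{equation}

A \emph{quasi-flag variety} is a finite disjoint union of flag varieties
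over finite extensions of $F$, for arbitrary semisimple groups, regarded
as an $F$-variety. This class is stable under products and extension of
scalars. We write $\bar Z$ for the base change of $Z$ to an algebraic
closure $\bar F$. The \emph{rank} of $Z$ is the number of Schubert cells
of $\bar Z$.

\section{Motives, decompositions}\label{sec:motives}

Let $\Omega$ be algebraic cobordism and $\LL$ the Lazard ring \cite{LM}.
Fix $n\geq1$ and put $m=p^n-1$. Then
\[
K(n)=\Omega\otimes_\LL\FF_p[v^{\pm1}],\qquad \deg v=-m,
\]
for the $p$-typical formal group law with $[p](x)=vx^{p^n}$. We write
$\pi_*$ for push-forward to the point, $M(Z)$ for the motive of $Z$, and
$\one$ for the motive of the point. The following facts hold for every
theory $A$ obtained from $\Omega$ by change of coefficients.

\smallskip
\noindent(A) If $Y$ is smooth and irreducible, then $\Omega(Y)$ vanishes
in degrees above $\dim Y$ and is generated over $\LL$ by $1$ and by
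classes of positive degree \cite[\S4.4]{LM}. So the kernel $I$ of the
restriction $\epsilon:A(Y)\to A(\mathrm{pt})$ to the generic point
satisfies $I^{\dim Y+1}=0$, and $\epsilon$ is also the restriction to any
rational point. By localization, $A(Y\times Z)\to A(Z_{F(Y)})$ is
surjective for every smooth $Z$.

\smallskip
\noindent(B) If $\Theta$ is invariant and $X_{\Theta,G}$ has a rational
point, then
\[
M(X_{\Theta,G})\simeq\one\oplus\bigoplus_j
M\bigl((X_{\Psi_j,G_\Theta})_{L_j}\bigr)(a_j).
\]
Here $L_j/F_{\Psi_j}$ is finite, and the varieties on the right are
regarded over $F$. The triples $(\Psi_j,L_j,a_j)$ depend only on
$\Theta$ and on the type of $G$. This is proved for integral Chow motives
in \cite[\S7]{CGM} and \cite[\S7]{Br}. Isomorphisms of Chow motives lift
to $\Omega$ by \cite[\S2]{VY}.

\smallskip
\noindent(C) If $Z$ is a quasi-flag variety of rank $r$, then
$M(\bar Z)$ is a sum of $r$ Tate motives, as follows from (B). In
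particular $A(\bar Z)$ is free of rank $r$, is unchanged by extensions of
$\bar F$, and satisfies the K\"unneth formula.

\smallskip
\noindent(D) An endomorphism of the motive of a flag variety which
vanishes over $\bar F$ is nilpotent \cite{GV}.

\smallskip
We shall need the $m$-th roots of unity, so we put $k=\FF_{p^n}$ and
$A=K(n)\otimes k$. Consider the finite sums of Tate twists of
$A$-motives of quasi-flag varieties. Divide the morphisms by those which
vanish over $\bar F$, and let $\cM(F)$ be the idempotent completion of
the resulting category. It is a $k$-linear tensor category, with a
faithful realization functor $\omega$ such that
$\omega M(Z)=A(\bar Z)$.

The sets of morphisms in $\cM(F)$ are finite. Hence $\cM(F)$ has the
Krull--Schmidt property, and an endomorphism with bijective realization
is an automorphism. Consequently two objects are isomorphic as soon as
there are morphisms in both directions with bijective realizations.

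Two flag varieties are isomorphic in $\cM(F)$ if and only if their
$K(n)$-motives are isomorphic. Indeed, restricting scalars from $k$ to
$\FF_p$ turns an isomorphism $M\simeq N$ into an isomorphism
$M^{\oplus n}\simeq N^{\oplus n}$ in the analogous category with
coefficients in $\FF_p$. There Krull--Schmidt gives $M\simeq N$, and this
isomorphism lifts by (D).

Let $R(F)=K_0(\cM(F))\otimes\mathbb C$ be the split Grothendieck ring
with complex coefficients. The indecomposable objects form a basis, and
$[M]=[N]$ if and only if $M\simeq N$. The kernel of a restriction map
$R(F)\to R(E)$ is spanned by the differences $[M]-[N]$ such that
$M_E\simeq N_E$. We abbreviate $[M(Z)]$ to $[Z]$ and put $t=[\one(1)]$.
Since $v$ is invertible we have $t^m=1$, so the element
\[
\eta=\tfrac1m(1+t+\dots+t^{m-1})
\]
is an idempotent with $\eta t=\eta$. Multiplying by $\eta$ amounts to
forgetting Tate twists.

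\section{The idempotent of a flag variety}\label{sec:idem}

We use the $m$-th Adams operation, constructed from cyclic powers as
Atiyah did for vector bundles and Benson for modular representations
\cite{Be}. Choose an embedding $\zeta\mapsto\hat\zeta$ of $k^\times$ in
$\mathbb C^\times$. An object $V$ with an automorphism $c$ such that
$c^m=1$ is the sum of its eigenobjects $V_\zeta$, for
$\zeta\in k^\times$. Put
\[
\Tr(V,c)=\sum_\zeta\hat\zeta\,[V_\zeta],\qquad
\psi(M)=\Tr(M^{\otimes m},\text{cyclic permutation}).
\]

\begin{lem}\label{lem:psi}
The map $\psi$ induces a $\mathbb C$-algebra endomorphism of $R(F)$,
compatible with extension of scalars. It satisfies
$\psi(t)=\psi(\eta)=1$.
\end{lem}

\begin{proof}
The trace $\Tr$ is additive and multiplicative in $(V,c)$, so $\psi$ is
multiplicative. The complement of $M^{\otimes m}\oplus N^{\otimes m}$ in
$(M\oplus N)^{\otimes m}$ is a sum of objects
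$V=\bigoplus_{i\in\mathbb Z/d}V_i$, where $d>1$ divides $m$ and
$c(V_i)=V_{i+1}$. Let $\xi\in k^\times$ have order $d$. The automorphism
which acts on $V_i$ by $\xi^i$ conjugates $c$ into $\xi c$. Thus
$\Tr(V,c)=\hat\xi\Tr(V,c)$, so this trace is zero and $\psi$ is additive.
Finally, the cyclic permutation acts trivially on
$\one(1)^{\otimes m}\simeq\one$.
\end{proof}

The first assertion of the next lemma is the familiar spreading out of
an isomorphism from a generic point; compare \cite{VZ} and
\cite[\S5]{LS}. The second is an equivariant refinement.

\begin{lem}\label{lem:spread}
Let $Y$ be a connected quasi-flag variety, and let $z\in R(F)$ vanish
over $F(Y)$. Then $[Y]z=0$. If $Y$ is geometrically connected, then also
$\psi([Y])z=0$.
\end{lem}

\begin{proof}
We may assume that $z=[M]-[N]$ and that $f:M_{F(Y)}\to N_{F(Y)}$ is an
isomorphism. By (A), the correspondences which define $f$ extend to
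families of correspondences parametrized by $Y$. Push these families
forward along the diagonal of $Y$, and compose with the projectors
defining $M$ and $N$. We get a morphism
\[
\phi:M(Y)\otimes M\longrightarrow M(Y)\otimes N
\]
whose realization is a $B$-linear map
$B\otimes\omega M\to B\otimes\omega N$, where $B=A(\bar Y)$.

Each component $C$ of $\bar Y$ gives an augmentation $\epsilon_C$ of $B$.
The reduction of $\omega\phi$ along $\epsilon_C$ is the realization of
the extension of $f$ to $\bar F(C)$, so it is bijective. The
intersection of the kernels of the $\epsilon_C$ is nilpotent, hence
$\omega\phi$ is bijective. The same construction applies to $f^{-1}$.
Therefore $M(Y)\otimes M\simeq M(Y)\otimes N$.

Suppose now that $Y$ is geometrically connected. Then so is $Y^m$, and
its function field contains $F(Y)$. Construct $\phi$ with $Y^m$ in place
of $Y$. The cyclic permutation $c$ of $Y^m$ acts on $B=A(\bar Y^m)$ by a
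ring automorphism which preserves the augmentation $\epsilon$. All the
maps $c^i\phi c^{-i}$ are therefore $B$-linear, with the same reduction
along $\epsilon$. So their average
$\frac1m\sum_i c^i\phi c^{-i}$ has bijective realization, and it commutes
with $c$. Arguing likewise with $f^{-1}$, we obtain
\[
M(Y^m)_\zeta\otimes M\simeq M(Y^m)_\zeta\otimes N
\]
for every $\zeta$. This gives $\psi([Y])z=0$.
\end{proof}

Once twists are forgotten, the class of a quasi-flag variety satisfies
the same equation as the character of a permutation representation.

\begin{lem}\label{lem:poly}
Let $Z$ be a quasi-flag variety of rank $r$. Then
$\eta\prod_{j=0}^r([Z]-j)=0$. If $Z$ has a rational point, then
$\eta\prod_{j=1}^r([Z]-j)=0$.
\end{lem}

\begin{proof}
We use induction on $r$, over all fields at once. The case $r=0$ is
trivial. If $Z$ has a rational point, the component containing it is a
flag variety over $F$. By (B) we have $\eta[Z]=\eta(1+[Z'])$ for a
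quasi-flag variety $Z'$ of rank $r-1$. The first identity for $Z'$ is
then the second identity for $Z$.

In general, put $z=\eta\prod_{j=1}^r([Z]-j)$, and let $Y$ be a component
of $Z$. Since $Z$ has a point over $F(Y)$, the element $z$ vanishes over
that field. Lemma \ref{lem:spread} gives $[Y]z=0$. Summing over the
components yields $[Z]z=0$.
\end{proof}

\begin{thm}\label{thm:idem}
Let $X$ be a flag variety of rank $r$ over $F$, and put
\[
e_X=1-\prod_{j=1}^r\Bigl(1-\frac{\psi([X])}{j}\Bigr)\in R(F).
\]
\begin{enumerate}
\item The element $e_X$ is idempotent and generates the same ideal as
$\psi([X])$. It equals $1$ if $X$ has a rational point.
\item The kernel of $R(F)\to R(F(X))$ is $(1-e_X)R(F)$.
\item We have $e_X[X]=[X]$.
\end{enumerate}
\end{thm}

\begin{proof}
By its definition, $e_X$ is a multiple of $\psi([X])$. Apply $\psi$ to
the identities of Lemma \ref{lem:poly}. Since $\psi(\eta)=1$, the first
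gives $\psi([X])(1-e_X)=0$, and the second gives $e_X=1$ when $X$ has a
point. This proves (1).

The formation of $e_X$ commutes with extension of scalars, so $1-e_X$
vanishes over $F(X)$. Conversely, if $z$ vanishes over $F(X)$, then
$\psi([X])z=0$ by Lemma \ref{lem:spread}, and so $e_Xz=0$. This proves
(2). For (3), apply the first assertion of Lemma \ref{lem:spread} to
$z=1-e_X$.
\end{proof}

\section{Neutral varieties, dominance at height $n$}\label{sec:neutral}

\begin{defi}
A flag variety $X$ is \emph{$n$-neutral} if any two objects of $\cM(F)$
which become isomorphic over $F(X)$ are isomorphic over $F$.
\end{defi}

This property can be read on the powers of $X$ alone.

\begin{prop}\label{prop:neutral}
For a flag variety $X$ of rank $r$, the following are equivalent:
\begin{enumerate}
\item $X$ is $n$-neutral;
\item $\eta\prod_{j=1}^r([X]-j)=0$;
\item $e_X=1$.
\end{enumerate}
In particular, an $n$-neutral variety stays so over every extension.
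\end{prop}

\begin{proof}
Condition (1) says that $R(F)\to R(F(X))$ is injective. It implies (2),
since (2) holds over $F(X)$ by Lemma \ref{lem:poly}. Applying $\psi$ to
(2) gives (3), and (3) implies (1) by Theorem \ref{thm:idem}.
\end{proof}

Let $X$ and $Y$ be flag varieties. We say that $X$ \emph{dominates $Y$ at
height $n$} if $Y_{F(X)}$ is $n$-neutral. This holds, for instance, if
$Y$ has a point over $F(X)$. Dominance means that $1-e_Y$ vanishes over
$F(X)$, that is, by Theorem \ref{thm:idem}, that $e_Xe_Y=e_X$. Hence
\begin{equation}\label{eq:dom}
X\text{ and }Y\text{ dominate each other at height }n
\iff e_X=e_Y .
\end{equation}

As $\psi$ is multiplicative, Theorem \ref{thm:idem}(1) also gives
$e_{X\times Y}=e_Xe_Y$. Write $e_{\Theta,G}\in R(F_\Theta)$ for the
idempotent of $X_{\Theta,G}$. If $\Theta$ and $\Psi$ are invariant, the
varieties $X_{\Theta\cup\Psi,G}$ and $X_{\Theta,G}\times X_{\Psi,G}$ have
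points over the same fields. Therefore
\begin{equation}\label{eq:union}
e_{\Theta\cup\Psi,G}=e_{\Theta,G}\,e_{\Psi,G}.
\end{equation}

\begin{defi}
Two semisimple groups $G$ and $G'$ of the same type are \emph{equivalent
at height $n$} if, for every $\Theta\subset\Delta$, the
$F_\Theta$-varieties $X_{\Theta,G}$ and $X_{\Theta,G'}$ dominate each
other at height $n$.
\end{defi}

By \eqref{eq:dom}, this means that $e_{\Theta,G}=e_{\Theta,G'}$ for all
$\Theta$. The relation is thus preserved by extension of scalars.

\begin{prop}\label{prop:levi}
Let $G$ and $G'$ be equivalent at height $n$, and let $\Theta$ be an
invariant subset of $\delta_0(G)\cap\delta_0(G')$. Then $G_\Theta$ and
$G'_\Theta$ are equivalent at height $n$.
\end{prop}

\begin{proof}
Let $\Psi\subset\Delta\setminus\Theta$. By \eqref{eq:leviindex}, the
varieties $X_{\Psi,G_\Theta}$ and $X_{\Psi,G}$ have points over the same
extensions of $F_\Psi$, and likewise for $G'$. So
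$e_{\Psi,G_\Theta}=e_{\Psi,G}=e_{\Psi,G'}=e_{\Psi,G'_\Theta}$.
\end{proof}

\section{Motivic equivalence and idempotents}

We can now compare the two equivalence relations. As in \cite{DC}, the
induction has to run over all semisimple groups, since Levi subgroups are
rarely simple. It also runs over all base fields.

\begin{thm}\label{thm:equiv}
Two semisimple groups of the same type are motivically equivalent at
height $n$ if and only if they are equivalent at height $n$.
\end{thm}

\begin{proof}
The idempotent $e_X$ depends only on the class $[X]$, so motivic
equivalence implies equivalence.

We prove the converse by induction on the number of vertices of
$\Delta$. Let $G$ and $G'$ be equivalent at height $n$, and let
$\Theta\subset\Delta$. There is nothing to prove if $\Theta$ is empty.
Replacing $F$ by $F_\Theta$, we may assume that $\Theta$ is invariant.
Put $X=X_{\Theta,G}$, $X'=X_{\Theta,G'}$ and $E=F(X\times X')$.

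Both groups have a parabolic subgroup of type $\Theta$ over $E$. By
Proposition \ref{prop:levi}, the groups $(G_E)_\Theta$ and
$(G'_E)_\Theta$ are equivalent at height $n$. Their diagram is smaller,
so they are motivically equivalent at height $n$. The decompositions (B)
of $M(X_E)$ and $M(X'_E)$ involve the same triples $(\Psi_j,L_j,a_j)$.
Their terms are isomorphic in pairs, because isomorphisms are preserved
by extension of scalars and by corestriction. Thus $[X]-[X']$ vanishes
over $E$.

By hypothesis $e_X=e_{X'}$. Call this idempotent $e$, and note that
$e_{X\times X'}=e_Xe_{X'}=e$. Theorem \ref{thm:idem}(2), applied to
$X\times X'$, gives $e([X]-[X'])=0$. Theorem \ref{thm:idem}(3) now yields
\[
[X]=e[X]=e[X']=[X'].
\]
So $X$ and $X'$ are isomorphic in $\cM(F)$, and their $K(n)$-motives are
isomorphic.
\end{proof}

\section{Higher Tits indexes}\label{sec:tits}

\begin{defi}
The \emph{Tits index of height $n$} of $G$ is the union $\delta_{(n)}(G)$
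of the orbits $\Theta\subset\Delta$ for which $X_{\Theta,G}$ is
$n$-neutral. The \emph{higher Tits index of height $n$} is the function
$E\mapsto\delta_{(n)}(G_E)$ on the extensions of $F$.
\end{defi}

By \eqref{eq:union}, an invariant subset $\Theta$ is contained in
$\delta_{(n)}(G)$ if and only if $X_{\Theta,G}$ is $n$-neutral. The name
is justified by the following fact.

\begin{prop}
Let $E$ be the function field of the flag variety of $G$ of type
$\delta_{(n)}(G)$. Then $\delta_{(n)}(G)=\delta_0(G_E)$.
\end{prop}

\begin{proof}
The $*$-action has the same orbits over $F$ and over $E$, and
$R(F)\to R(E)$ is injective. Hence
$\delta_{(n)}(G)\subset\delta_0(G_E)\subset\delta_{(n)}(G_E)
=\delta_{(n)}(G)$.
\end{proof}

\begin{thm}\label{thm:tits}
Let $G$ and $G'$ be semisimple groups of the same type over a field $F$
of characteristic zero, let $p$ be a prime and let $n\geq1$. The
following are equivalent:
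\begin{enumerate}
\item $G$ and $G'$ are motivically equivalent at height $n$;
\item $\delta_{(n)}(G_E)=\delta_{(n)}(G'_E)$ for every extension $E/F$;
\item this equality holds for the finitely many fields
$F_\Theta(X_{\Theta,G})$ and $F_\Theta(X_{\Theta,G'})$, where
$\Theta\subset\Delta$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and let $\Theta$ be an orbit of the $*$-action over $E$. Then
$E$ contains $F_\Theta$. The equality $e_{\Theta,G}=e_{\Theta,G'}$
persists over $E$, which gives (2) by Proposition \ref{prop:neutral}.
Clearly (2) implies (3).

Assume (3). Over $F_\Theta(X_{\Theta,G})$, the set $\Theta$ is contained
in the index of height $n$ of $G$, hence in that of $G'$. So
$X_{\Theta,G}$ dominates $X_{\Theta,G'}$ at height $n$. By symmetry, $G$
and $G'$ are equivalent at height $n$, and Theorem \ref{thm:equiv} gives
(1).
\end{proof}

\section{Isotropy, cohomological dimension}\label{sec:iso}

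Following Vishik \cite{Vi3}, a smooth projective variety $X$ is called
\emph{$K(n)$-isotropic} if $\pi_*:K(n)(X)\to\FF_p[v^{\pm1}]$ is nonzero,
or equivalently surjective. This is a condition on the Chern numbers of
the varieties which map to $X$. We recall a standard test, in which $s_d$
denotes the additive Chern number.

\smallskip
\noindent(E) Let $Y$ be smooth projective of dimension $d=p^n-1$, with
all its Chern numbers divisible by $p$. Then $\pi_*(1_Y)\neq0$ in $K(n)$
if and only if $p^2$ does not divide $s_d(Y)$. Indeed, the class of $Y$
lies in the ideal $(p,v_1,v_2,\dots)$ of $\LL_{(p)}$, the number $s_d$
vanishes on decomposable classes, and $s_d(v_n)$ has $p$-adic valuation
$1$.

\begin{prop}\label{prop:sandwich}
A flag variety $X$ which is $K(n+1)$-isotropic is $n$-neutral. A flag
variety which is $n$-neutral is $K(n)$-isotropic.
\end{prop}

For quadrics of dimension at least $2^{n+1}-1$, the first assertion is
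due to Lavrenov and Sechin \cite{LS}. The proof below uses two results on
operations. For a formal group law $\Phi$ over a ring $\Lambda$, put
$A_\Phi=\Omega\otimes_\LL\Lambda$. We ignore the grading, which can be
restored by adjoining an invertible variable to $\Lambda$.

First, by Vishik's theorem \cite[Theorem 1.3]{Vi2}, the
$\Lambda$-algebra homomorphisms $T:A_\Phi\to A_{\Phi'}$ which commute
with pull-backs correspond bijectively to the homomorphisms of formal
group laws $\gamma:\Phi'\to\Phi$. The correspondence is given by
$T(c_1(L))=\gamma(c_1(L))$ and respects composition.

Second, if $\gamma$ is an isomorphism, the Riemann--Roch theorem
\cite{Pa2} gives
\begin{equation}\label{eq:RR}
\pi_*(x)=\pi_*\bigl(T(x)\cdot\mathrm{td}\bigr)
\end{equation}
on a smooth projective variety, where $\mathrm{td}$ is an invertible
characteristic class of its tangent bundle.

\begin{proof}
Suppose first that $X$ is $n$-neutral. Then $1=e_X$ is a linear
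combination of classes of summands of the motives $M(X^j)$, $j\geq1$.
Since the indecomposable objects form a basis of $R(F)$, the object
$\one$ is a summand of some $M(X^j)$. So there are $a,b\in A(X^j)$ with
$\pi_*(ab)=1$. Pushing $ab$ forward to $X$ shows that $X$ is
$K(n)$-isotropic.

Suppose now that $X$ is $K(n+1)$-isotropic. We show that the faithful
functor $\cM(F)\to\cM(F(X))$ is full, which implies neutrality.

\emph{Step 1: change of formal group law.} Let $Z$ be a quasi-flag
variety and $\Phi$ a formal group law over a field. Let
$V_\Phi\subset W_\Phi\subset A_\Phi(\bar Z)$ be the images of
$A_\Phi(Z)$ and of $A_\Phi(X\times Z)$, the latter under restriction to a
point of $\bar X$. By (A) and (C), $W_\Phi$ is the space of classes
rational over $F(X)$. We have to prove that $V_\Phi=W_\Phi$ for the law of
$K(n)$ with $v=1$.

Both spaces are defined by pull-backs, so this equality is invariant under
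isomorphisms of formal group laws. It is also insensitive to extension of
the coefficient field. Over an algebraically closed field of
characteristic $p$, all laws of height $n$ are isomorphic
\cite[Appendix A2]{Ra}. It is therefore enough to treat one law of height
$n$ over one field of characteristic $p$.

\emph{Step 2: a chain of isogenies.} Let $\cO=\FF_p[[u]]$, with fraction
field $K$. For $N\geq0$, let $\Phi_N$ be the $p$-typical law over $\cO$
with
\[
[p](x)=u^{p^{nN}}x^{p^n}+_{\Phi_N}x^{p^{n+1}}.
\]
It has height $n$ over $K$. Modulo $u$ it is the law of $K(n+1)$ with
$v=1$. Raising its coefficients to the power $p^n$ gives $\Phi_{N+1}$, so
$x^{p^n}$ is a homomorphism $\Phi_N\to\Phi_{N+1}$. Now
$[p](x)=\gamma_N(x^{p^n})$, where
\[
\gamma_N(x)=u^{p^{nN}}x+_{\Phi_N}x^p .
\]
It follows that $\gamma_N$ is a homomorphism $\Phi_{N+1}\to\Phi_N$. Let
$\theta_N:A_{\Phi_N}\to A_{\Phi_{N+1}}$ be the corresponding operation,
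and put $T_N=\theta_{N-1}\circ\dots\circ\theta_0$.

Each $\theta_N$ becomes invertible over $K$. Modulo $u$ we have
$\gamma_N(x)=x^p$. By the uniqueness in Vishik's theorem, $\theta_N$
therefore reduces to the operation $a\mapsto a^p$. Write
$A_{\Phi_N}(\bar X)=\cO\oplus I_N$, where $I_N=\ker\epsilon$. We have
$\theta_N(I_N)\subset I_{N+1}$. Choose $s$ with $p^s>\dim X$. By (A), a
composite of $s$ consecutive operations maps $I_N$ into $uI_{N+s}$. Hence
\begin{equation}\label{eq:contract}
T_N(x)\equiv\epsilon(x)\pmod{u^{\lfloor N/s\rfloor}}
\qquad\text{for all }x\in A_{\Phi_0}(\bar X).
\end{equation}

\emph{Step 3: passage to the limit.} As $X$ is $K(n+1)$-isotropic, the
ideal $\pi_*A_{\Phi_N}(X)$ of $\cO$ is not contained in $(u)$. Choose
$\alpha_N\in A_{\Phi_N}(X)$ with $\pi_*\alpha_N=1$. Define
$\beta_N\in A_{\Phi_0}(X)\otimes K$ by
$T_N(\beta_N)\cdot\mathrm{td}=\alpha_N$, where $\mathrm{td}$ is the class
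attached to $T_N$. By \eqref{eq:RR} and \eqref{eq:contract}, for every
$x\in A_{\Phi_0}(\bar X)$,
\[
\pi_*(\beta_Nx)=\pi_*\bigl(\alpha_NT_N(x)\bigr)
\equiv\epsilon(x)\pmod{u^{\lfloor N/s\rfloor}}.
\]

Let $y\in A_{\Phi_0}(X\times Z)$, and write its image over $\bar F$ as
$\sum x_j\times z_j$. The push-forward of $\beta_Ny$ to $Z$ is defined
over $F$, and its image over $\bar F$ is $\sum\pi_*(\beta_Nx_j)z_j$. As
$N$ grows, these elements converge $u$-adically to
$\sum\epsilon(x_j)z_j$. Every subspace of the finite-dimensional
$K$-vector space $A_{\Phi_0}(\bar Z)\otimes K$ is closed. So the limit
belongs to $V_\Phi$, where $\Phi$ is the law $\Phi_0$ over $K$. These
limits span $W_\Phi$, whence $V_\Phi=W_\Phi$.
\end{proof}

\begin{cor}\label{cor:stable}
We have
$\delta_0^p(G)\subset\delta_{(n+1)}(G)\subset\delta_{(n)}(G)$, and motivic
equivalence at height $n+1$ implies motivic equivalence at height $n$.
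If $p^n-1>\dim X_{\Delta,G}$, then $\delta_{(n)}(G)=\delta_0^p(G)$, and
motivic equivalence at height $n$ is the same as motivic equivalence for
Chow motives modulo $p$.
\end{cor}

\begin{proof}
A variety with a zero-cycle of degree prime to $p$ is isotropic at every
height. So the first sentence follows from Proposition
\ref{prop:sandwich} and Theorem \ref{thm:tits}.

Let $X$ and $X'$ be flag varieties of dimension $d<m$. Classes of
dimension $1,\dots,d$ push forward to zero in $\FF_p[v^{\pm1}]$, for
degree reasons. By (A), if $X$ is $K(n)$-isotropic, it thus has a
zero-cycle of degree prime to $p$. Again by (A), both
$K(n)^d(X\times X')$ and $\CH^d(X\times X')/p$ are quotients of
$\Omega^d(X\times X')$. Over $\bar F$ they are the same quotient, with
the Schubert classes of codimension $d$ as a basis. By (D), the
$K(n)$-motives of $X$ and $X'$ are then isomorphic if and only if their
Chow motives modulo $p$ are.
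\end{proof}

\begin{rem}
Sections \ref{sec:motives} to \ref{sec:tits} use only (A)--(D). They
apply in any characteristic to the theory $\CH\otimes k[v^{\pm1}]$, with
$m>\dim X_{\Delta,G}$ and with $\bar F$ a separable closure. For this
theory, neutrality means having a zero-cycle of degree prime to $p$. One
implication is the first paragraph of the proof of Proposition
\ref{prop:sandwich}. For the other, use a zero-cycle of degree $1$ in $k$
in place of $\beta_N$. So the criterion for Chow motives is recovered in
positive characteristic as well.
\end{rem}

We come to the sufficient conditions announced in the introduction. The
tower of fields used in the proof is modelled on Merkurjev's \cite{Me}.

\begin{crit}\label{crit:cd}
Let $G$ and $G'$ be semisimple groups of the same type. Each of the
following conditions implies the next.
\begin{enumerate}
\item $\delta_0^p(G_E)=\delta_0^p(G'_E)$ for every extension $E/F$ with
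$\cd_p(E)\leq n+1$.
\item For every $\Theta$, the varieties $X_{\Theta,G}$ and
$X_{\Theta,G'}$ are $K(n+1)$-isotropic over the same extensions of
$F_\Theta$.
\item $G$ and $G'$ are motivically equivalent at height $n$.
\end{enumerate}
\end{crit}

\begin{proof}
Under (2), each of the two varieties is $K(n+1)$-isotropic over the
function field of the other. Proposition \ref{prop:sandwich} and Theorem
\ref{thm:equiv} give (3).

To deduce (2) from (1), call an extension $E'/E$ \emph{admissible} if
every smooth projective $E$-variety which is $K(n+1)$-isotropic over $E'$
is already so over $E$. Admissible extensions are stable under
composition and under unions of chains.

Let $Y$ be an irreducible $K(n+1)$-isotropic variety over $E$. Then
$E(Y)/E$ is admissible. Indeed, a class on $X_{E(Y)}$ with push-forward
$1$ lifts to $Y\times X$. By (A), the push-forward of the lift to $Y$ is
invertible. So $K(n+1)(Y\times X)\to K(n+1)(Y)$ is onto, and $Y\times X$
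is $K(n+1)$-isotropic. Hence so is $X$.

This applies to finite extensions of degree prime to $p$, and thus to a
maximal algebraic extension of degree prime to $p$. It also applies to
norm varieties. Suppose that the absolute Galois group of $E$ is a
pro-$p$-group. By Rost's theorem \cite[Theorem 1.21]{SJ}, a nonzero
symbol in $K^M_{n+2}(E)/p$ is split by the function field of a smooth
projective geometrically irreducible variety $Y$ of dimension
$d=p^{n+1}-1$, with $s_d(Y)\not\equiv0\bmod p^2$. By a transfer argument,
all zero-cycles on $Y$ have degree divisible by $p$. So $Y$ is
$K(n+1)$-isotropic, by (E).

Iterating these two constructions transfinitely, we find for every field
$E$ an admissible extension $E'$ whose absolute Galois group is a
pro-$p$-group and for which $K^M_{n+2}(E')/p=0$. The norm residue theorem
\cite{Vo} gives $H^{n+2}(E',\mathbb Z/p)=0$, hence $\cd_p(E')\leq n+1$.

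Assume (1), and take $E=F_\Theta(X_{\Theta,G})$. Then $X_{\Theta,G'}$ has
a zero-cycle of degree prime to $p$ over $E'$, so it is
$K(n+1)$-isotropic over $E$. Now let $L/F_\Theta$ be an extension over
which $X_{\Theta,G}$ is $K(n+1)$-isotropic. The field $L(X_{\Theta,G})$
contains $E$ and is admissible over $L$. Therefore $X_{\Theta,G'}$ is
$K(n+1)$-isotropic over $L$. Condition (2) follows by symmetry.
\end{proof}

\section{Motivic equivalence, classical groups and cohomological
invariants}\label{sec:classical}

\subsection{Tits algebras and groups of type $A$}
At height one, the index of an inner group is given by classical
invariants.

\begin{crit}\label{crit:one}
Let $G$ be of inner type. A vertex belongs to $\delta_{(1)}(G)$ if and
only if the Tits algebra of the corresponding fundamental weight has
index prime to $p$.
\end{crit}

\begin{proof}
Let $X$ be the flag variety of the vertex. The Tits algebra generates the
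kernel of $\Br(F)\to\Br(F(X))$ \cite[Theorem B]{MT}. So we must show that
$X$ is $1$-neutral if and only if this kernel has no $p$-torsion.

For $v=1$, the law of $K(1)$ is isomorphic to the multiplicative law. By
\cite[\S4.2]{LM} and Riemann--Roch, an equality $\eta[Z]=\eta[Z']$
therefore means that $Z$ and $Z'$ are isomorphic in the ungraded analogue
of $\cM(F)$ for $K_0/p$. By Panin \cite{Pa1}, the $K_0$-motive of an
inner flag variety is a sum of motives of central simple algebras,
compatibly with extension of scalars. The morphisms between the motives
of $B$ and $B'$ form the group $K_0(B^{\mathrm{op}}\otimes B')$. Modulo
$p$ these motives are thus indecomposable, and they are isomorphic
exactly when $B$ and $B'$ have the same $p$-primary Brauer class.

The relation of Proposition \ref{prop:neutral}(2) is an isomorphism
between two sums of powers of $X$, and it holds over $F(X)$. If the
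kernel has no $p$-torsion, it consequently holds over $F$. Conversely,
let $B$ represent a nonzero $p$-primary class in the kernel. Then $\SB(B)$
becomes a projective space over $F(X)$, although its motive over $F$ is
not that of a projective space. So $X$ is not $1$-neutral.
\end{proof}

Take $p=2$ and a quaternion division algebra $D$. Every conic is
$K(1)$-isotropic by (E), but the conic of $D$ is not $1$-neutral. Thus
$\SL_1(D)$ and $\SL_2$ are not motivically equivalent at height $1$, and
Theorem \ref{thm:tits} would be false if the index were defined by
$K(n)$-isotropy. The other implication of Proposition
\ref{prop:sandwich} cannot be reversed either.

\begin{prop}\label{prop:albert}
Let $p=2$, let $D$ be a biquaternion division algebra, and let
$Q=X_{\{2\},\SL_1(D)}$ be its Albert quadric. Then $Q$ is $2$-neutral but
not $K(3)$-isotropic.
\end{prop}

\begin{proof}
The quadric $Q$ has dimension $4<7$ and no zero-cycle of odd degree, so
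it is not $K(3)$-isotropic. From now on $n=2$ and $m=3$. Let $S=\SB(D)$.

We first check that $M(S)$ is indecomposable in $\cM(F)$. Zero-cycles on
$S$ have even degree, and $s_3(S)=4$. By (A) and (E), $S$ is not
$K(2)$-isotropic. So $\pi_*(1_S)=0$, and the class $h^3$ of a point of
$\bar S=\mathbb P^3$ is not rational.

By (A), the endomorphisms of $M(S)$ are spanned by the image of
$\Omega^3(S\times S)$ and by the map $x\mapsto v^{-1}\pi_*(x)\cdot1$. The
latter has square zero. An element of $\Omega^3(S\times S)$ acts by
\[
1\mapsto a_0+bvh^3,\qquad h^i\mapsto a_ih^i\quad(i=1,2,3),
\]
where $(a_0,\dots,a_3)\in\FF_2^4$ is its action on Chow groups. The
$a_i$ are all equal, because the Chow motive of $S$ modulo $2$ is
indecomposable \cite{Ka}. Moreover $b=0$, because $h^3$ is not rational.
So the endomorphism ring of $M(S)$ is local.

Let $H$ be the hyperplane class of $Q$. A three-dimensional quadric has
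$s_3=-6$, so $\pi_*(H)=v$. For degree reasons $\pi_*(1)=\pi_*(H^2)=0$.
The classes $1$ and $H$ therefore split off two Tate motives:
\[
M(Q)\simeq\one\oplus\one(1)\oplus N,
\]
where $\omega N$ has rank $4$. Over $F(Q)$ the algebra $D$ is similar to
a quaternion algebra. If $C$ is its conic, the Levi decompositions
\cite{Br} over this field read
\[
[Q]=1+t[C\times C]+t^4=1+t+(t+t^2)[C],\qquad [S]=(1+t^2)[C].
\]
Hence $[N]-t^2[S]$ vanishes over $F(Q)$, and Lemma \ref{lem:spread} gives
$M(Q)\otimes N\simeq M(Q\times S)(2)$. Since $Q$ splits over $F(S)$, the
same lemma shows that this object is a sum of twists of $M(S)$. It has
$N$ as a summand, so $N$ is a twist of $M(S)$.

We conclude that $\psi([Q])=2+\psi([S])$. This element is invertible,
because $\psi([S])$ is a root of $\prod_{j=0}^4(x-j)$. Thus $e_Q=1$.
\end{proof}

\subsection{Orthogonal and symplectic groups}
Here $p=2$. Let $q$ and $q'$ be quadratic forms of the same dimension, at
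least $3$, whose Witt classes are congruent modulo $I^{n+2}(F)$. They
become isometric over every field $E$ with $\cd_2(E)\leq n+1$, since
$I^{n+2}(E)=0$ by the norm residue theorem. Criterion \ref{crit:cd}
shows that $\SO(q)$ and $\SO(q')$ are motivically equivalent at height
$n$, in agreement with the results of \cite{SS,LS} on quadrics.

In the other direction, Lavrenov and Sechin \cite{LS} attach to each
$\alpha\in H^{n+1}(F,\mathbb Z/2)$ an invertible $K(n)$-motive
$L_\alpha$. Up to a twist it is a summand of the motive of a quadric, and
it becomes isomorphic to $\one$ exactly over the fields which split
$\alpha$. By Theorem \ref{thm:idem}, the function field of a flag variety
$X$ splits $\alpha$ if and only if $e_X([L_\alpha]-1)=0$. This gives a
necessary condition, valid for groups of every type.

\begin{cor}
If $p=2$ and $G$, $G'$ are motivically equivalent at height $n$, then for
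every $\Theta$ and every extension $E/F_\Theta$, the fields
$E(X_{\Theta,G})$ and $E(X_{\Theta,G'})$ split the same classes of
$H^{n+1}(E,\mathbb Z/2)$.\qed
\end{cor}

Our last example shows that condition (1) of Criterion \ref{crit:cd} is
not necessary.

\begin{ex}
By \cite{Me}, there is a field $F_0$ of characteristic zero with
$\cd_2(F_0)=2$ which carries a biquaternion division algebra $D$. Choose
a symplectic involution $\sigma$ on $D$. Then $(D,\sigma)$ is the even
Clifford algebra of a five-dimensional form $q$ \cite[\S15.C]{KMRT}. Put
$F=F_0((\lambda))$, so that $\cd_2(F)=3$. Let $G$ and $G'$ be the groups
of type $C_4$ defined by the hermitian forms $\langle1,-\lambda\rangle$
and $\langle1,-1\rangle$ over $(D,\sigma)$.

Over an extension of $F$ of odd degree, $D$ remains an unramified
division algebra and $\lambda$ has odd valuation. So $G$ remains
anisotropic, and $\delta_0^2(G)\neq\delta_0^2(G')$.

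On the other hand, let $Y$ be the quadric $q(x)=\lambda q(y)$. Its
hyperplane sections have dimension $7$ and $s_7=-238$. So $Y$ is
$K(3)$-isotropic, and hence $2$-neutral. Over $F(Y)$, the element
$g=xy^{-1}$ of the even Clifford algebra satisfies $\sigma(g)g=\lambda$,
so the two groups become isomorphic. They are therefore motivically
equivalent at height $2$ over $F$.
\end{ex}

We do not know whether condition (2) of Criterion \ref{crit:cd} is
necessary for motivic equivalence at height $n$. Proposition
\ref{prop:albert} shows that this cannot be proved by identifying
$n$-neutrality with $K(n+1)$-isotropy.

\end{document}
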